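\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{On the Thermal Instability\\of Ammann's Aperiodic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the lattice model on $\Z^2$ whose states are Ammann's 16 Wang tiles, where each kind of mismatch between adjacent tiles has a positive cost. Our main result is that, for an open set of costs of full measure around the constant one, typical configurations of every low-temperature Gibbs measure stay at a fixed positive Besicovitch distance from every tiling. In particular, the usual model becomes unstable under an arbitrarily small chemical potential which leaves its ground states unchanged. The proof rests on a sharp bound for the entropy of sparse mismatches. The exactly constant cost is not covered.
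\end{abstract}

\section{Introduction}

An aperiodic tileset becomes a model of matter once we give a positive energy to each violation of its matching rules. The configurations of zero energy are then the tilings, and the main question is whether a small temperature leaves their structure in place. Gayral and Sablik~\cite{GS} proposed to measure this with the Besicovitch distance, the density of cells to be changed in order to recover a tiling. For independent errors, they proved the stability of periodic tilings and of a variant of the Robinson tiling, after an earlier aperiodic construction by Durand, Romashchenko and Shen~\cite{DRS}. They left aside Gibbs measures, whose errors are not independent.

For Gibbs measures, the usual test case is Ammann's set of 16 Wang tiles~\cite{GrSh}, with a unit cost for each mismatch. Leuzzi and Parisi~\cite{LP} observed a phase transition in this model. Further simulations by Koch and Radin~\cite{KR} and by Rotman and Eisenberg~\cite{RE}, and by Aristoff and Radin~\cite{AR} for a variant, pointed to a low-temperature phase aligned with the tilings. Mi\k{e}kisz and Taati~\cite{MT} proved that such a phase exists in four dimensions, after stacking Ammann tilings along two error-correcting directions.

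Other physicists expect the opposite in the plane. Kalugin~\cite{Kal} and Tang and Jari\'c~\cite{TJ} argued that Penrose-like matching rules stop fixing the slope of the tiling at any positive temperature, because a mismatch can slide along a line and thereby gain more entropy than it costs in energy. Sagi and Eisenberg~\cite{SE} later gave evidence that the Ammann model has only quasi-long-range order, and Nikola, Hexner and Levine~\cite{NHL} observed a related entropic effect for another tileset. These works are heuristic or numerical. To our knowledge, stability has not been proved or disproved for Ammann's planar model with any choice of costs.

In this paper, we settle the question for generic costs near the constant one. There are 60 kinds of mismatches, so that the costs form a vector $J\in\R^{60}$. For every $J\in(4/5,6/5)^{60}$ outside of finitely many explicit hyperplanes, we find $\delta_J>0$ such that, at every low enough temperature and for every Gibbs measure, almost every configuration $\omega$ satisfies
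\[
d_H(\omega,\xi)\geq\delta_J\quad\text{for every Ammann tiling }\xi ,
\]
where $d_H$ is the density of differences (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). This holds although the density of mismatches goes to $0$ with the temperature. The same conclusion holds for the model of~\cite{LP,KR} after adding an explicit chemical potential, of either sign and arbitrarily small. Hence the aligned phase suggested by the simulations cannot persist on any open set of costs near the constant one.

The constant cost itself lies on the exceptional hyperplanes, and we do not decide its stability. Nor do we exclude that the Gibbs measures have some other long-range order.

The mechanism is the one predicted in~\cite{Kal,TJ}. A slight change in the slope of a tiling creates mismatches, called \emph{kinks}, with some density $\rho$, each of which has about $\rho^{-1/2}$ possible positions. The difficulty is to compare these configurations with \emph{all} the others, when the free energy at stake may be exponentially smaller than that of ordinary local fluctuations. We must then show that so few kinks displace a positive proportion of the tiles.

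Section~\ref{sec:frame} introduces the model. In Section~\ref{sec:local} we show that an isolated mismatch can only occur at a few places, which can be predicted from one side of it. This gives in Section~\ref{sec:entropy} an upper bound on the entropy which is sharp up to $O(\rho)$. In Section~\ref{sec:free} we match it with a construction, and deduce that at equilibrium, once local fluctuations are erased, most mismatches are well-separated kinks, with a single sign in each direction. Finally, Section~\ref{sec:instability} shows that such kinks keep a configuration away from the tilings.

\section{Thermal Framework and Ammann's Tiles}\label{sec:frame}

We use the sup norm, and denote $Q_n=\llbracket-n,n\rrbracket^2$ and $Q_n(p)=p+Q_n$. We let $\tau=\frac{1+\sqrt5}{2}$ and $\phi=\tau-1=1/\tau$, and write $\|u\|$ for the distance from $u\in\R$ to $\Z$. The letter $C$ stands for positive constants which may change from line to line. They may depend on the costs, but never on the temperature or on the scale.

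\subsection{Tiles and Wires}

We follow Labb\'e's labelling of Ammann's tiles~\cite{Lab1}.

\begin{definition}[Ammann's Tiles]
The \emph{colours} are the six words $c_0c_1c_2$ among $000$, $001$, $011$, $012$, $111$ and $112$. Written as (left, bottom, right, top), the tiles are:
{\small\[
\begin{array}{llll}
(000,111,001,111)&(000,112,011,111)&(001,112,012,111)&(011,112,012,112)\\
(111,000,111,001)&(112,000,111,011)&(112,001,111,012)&(112,011,112,012)\\
(001,001,000,000)&(001,011,001,000)&(011,001,000,001)&(011,011,001,001)\\
(011,012,011,001)&(012,011,001,011)&(012,012,011,011)&(111,111,112,112).
\end{array}
\]}%
A \emph{configuration} $\omega$ puts any tile on each cell of $\Z^2$. An edge is a \emph{mismatch} when the colour $c^-$ of the tile to its left (or below it) differs from the colour $c^+$ of the other tile. A \emph{tiling} is a configuration without mismatches.
\end{definition}

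We locate each edge at the cell of which it is the left or bottom edge. Note that a tile is determined by its left and bottom colours, and that the tileset is symmetric under the exchange of the two axes.

\begin{definition}[Types and Wires]
The left and right colours of a tile share their first digit $r$, the \emph{row type} of the tile. Likewise, the bottom and top colours share the \emph{column type} $s$.

On a vertical edge, a colour carries the value $A=c_2-c_0$, and also the value $B=c_1$ when $c_0=0$. On a horizontal edge, the names $A$ and $B$ are exchanged. The values $A$ travel through a tile along \emph{$A$-wires}, with the following rules:
\begin{itemize}
\item if $s=1$, a wire goes from left to right and gains $1$;
\item if $s=0$, a wire goes from bottom to right and keeps its value, and another one goes from left to top and loses $1-r$.
\end{itemize}
The \emph{$B$-wires} are defined symmetrically.
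\end{definition}

These wires play the part of Ammann bars. The quadruples of colours which have well-defined types and obey the wire rules are the 16 tiles, together with two others, whose left and bottom colours are $001$ and $012$ in either order.

\begin{definition}[Kinks]
A mismatch is a \emph{kink} when its two colours have the same first digit and differ in exactly one other digit. The possible pairs are thus $\{000,001\}$, $\{001,011\}$, $\{011,012\}$ and $\{111,112\}$. At a kink, exactly one wire jumps, by $\pm1$, from $c^-$ to $c^+$. This defines its \emph{family} ($A$ or $B$) and its \emph{sign}.

Any other mismatch is \emph{complex}. It is a \emph{dislocation} if the first digits differ. At a complex mismatch which is not a dislocation, both an $A$-wire and a $B$-wire jump.
\end{definition}

\subsection{Gibbs Measures and Stability}

A \emph{cost} $J$ assigns a positive number $J(e)$ to each mismatch $e$, depending only on its orientation and on $(c^-,c^+)$. This defines a nearest-neighbour interaction. For a shift-invariant measure $\mu$, we denote by $\rho(\mu)\leq2$ the mean number of mismatches per cell, by $E(\mu)$ their mean cost per cell, and by $h(\mu)$ the entropy. At inverse temperature $\beta$, let
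\[
F(\mu)=h(\mu)-\beta E(\mu)\qquad\text{and}\qquad P=\max_\mu F(\mu).
\]

We use two classical facts~\cite[Chapter 15]{Geo}. First, the invariant Gibbs measures are exactly the maximisers of $F$. Second, for any Gibbs measure, invariant or not, and almost every $\omega$, all the accumulation points of the empirical measures of $\omega$ on the boxes $Q_n$ maximise $F$. The latter follows from the large deviation upper bound and the Borel--Cantelli lemma.

\begin{definition}[Thermal Stability]
Following~\cite{GS}, let $d_H(\omega,\xi)$ be the upper density along $(Q_n)$ of the cells where $\omega$ and $\xi$ differ. For two invariant measures, the \emph{Besicovitch distance} $d_B$ is the minimum of $\Pb(\omega_0\neq\xi_0)$ over their invariant couplings. The cost $J$ is \emph{thermally stable} when the distance from the invariant Gibbs measures to the set of invariant measures on tilings goes to $0$ as $\beta\to\infty$.
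\end{definition}

\begin{definition}[Unbalanced Cost]\label{def:unbalanced}
Let $\kappa$ be the least cost of a kink. A mismatch is \emph{optimal} if it is a kink of cost $\kappa$. The cost $J$ is \emph{unbalanced} when:
\begin{enumerate}
\item every mismatch costs more than $2\kappa/3$;
\item within each family, all the optimal kinks have the same sign.
\end{enumerate}
\end{definition}

From now on $J$ is a fixed unbalanced cost.

\subsection{Codings of Rotations}\label{sub:coding}

Let $a,b$ be close to $\phi$ and let $\theta\in\R^2$. For a cell $(x,y)$, write
\[
\theta_1+ax=M(x)+X,\qquad \theta_2+by=N(y)+Y,
\]
with integer \emph{counting functions} $M,N$ and with $X,Y\in[0,1)$. Give this cell the types $s=\mathbf 1_{X<1-a}$ and $r=\mathbf 1_{Y<1-b}$, and give its edges the real values:
\begin{equation}\label{eq:real}
\begin{array}{lll}
\text{left edge:}&\tA=(1+b)X+Y,&\tB=X+(1+a)Y-a,\\
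\text{bottom edge:}&\tA=(1+b)X+Y-b,&\tB=X+(1+a)Y.
\end{array}
\end{equation}
By a direct computation, these values obey the wire rules, except that $\tA$ loses an extra $1-a-ab$ whenever it leaves a cell to the right, and $\tB$ loses an extra $1-b-ab$ whenever it leaves a cell to the top.

For $a=b=\phi$ both corrections vanish, and the integer parts of the real values define a tiling $\xi^\theta$, as in~\cite{Lab2}. Indeed, on a left edge we have $\tA\in[0,2)$ if $r=1$, while $\tB\in[0,2)$ and $0<\tA-\tB<1$ if $r=0$, so we do obtain a colour. The two extra quadruples are avoided since the left and bottom values differ by $\phi<1$. We denote by $\mu_*$ the law of $\xi^\theta$ for $\theta$ uniform in $\T^2=\R^2/\Z^2$. Outside of Subsection~\ref{sub:strain}, we always take $a=b=\phi$.

The tile of $\xi^\theta$ in a cell is determined by the position of $(X,Y)$ relative to a finite family $\Lc$ of lines. These are the lines where $X$ or $Y$ belongs to $\{0,1-\phi,1\}$, and the lines meeting $[0,1]^2$ on which an expression in~\eqref{eq:real} is an integer. Let $V\subset\T^2$ be the projection of the finite set of their crossing points.

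Each $A$-wire of $\xi^\theta$ has an \emph{index} $k$, equal to $y-M(x)$ on its left edges and to $y-1-M(x)$ on its bottom edges. It stays within vertical distance $1$ of the line $y=\phi x+\theta_1+k$, and along it
\begin{equation}\label{eq:index}
\tA=\Psi+\tau\theta_1+\theta_2+\phi k,\qquad\text{where }\Psi=x-M(x)-N(y).
\end{equation}
By symmetry, the $B$-wires follow lines of slope $\tau$.

We say that $\theta$ \emph{fits} $\omega$ on a set of cells if $\omega$ and $\xi^\theta$ have the same row and column types there. As $\phi$ is badly approximable, $n$ consecutive multiples of $\phi$ are $\frac1{Cn}$-separated and $\frac Cn$-dense modulo $1$. In particular, two parameters that fit $\omega$ on the same box of side $n$ are within $C/n$ of each other in $\T^2$.

\section{Local Structure of Noisy Configurations}\label{sec:local}

\subsection{Reconstruction at a Linear Scale}

We first show that a region with few mismatches has the types of a tiling. The argument adapts the usual desubstitution of balanced words~\cite[Chapter 2]{Lot}.

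\begin{lemma}\label{lem:clean}
There is a constant $L_0$ such that, if $Q_{L_0n}$ contains no mismatch, then some $\theta$ fits $\omega$ on $Q_n$.
\begin{proof}
In the large box, the row types form a word $r$ and the column types a word $s$. As $A\in\{0,1,2\}$ on vertical edges, $s$ does not contain $111$. If all the rows had type $0$, a $B$-wire would follow a diagonal and lose $1$ at least every third column without ever gaining, which is impossible. So some row has type $1$. There $A\in\{0,1\}$, hence $s$ does not contain $11$. By symmetry, neither does $r$.

Let $\zeta$ be the Fibonacci substitution $0\mapsto01$, $1\mapsto0$. A word $u$ without $11$ can be written $\zeta(u')0$ after deleting a possible $1$ at each end, which defines $u'$. Write $u\sim v$ when, for any factors of $u$ and $v$ of the same length, the numbers of $1$s differ by at most one. Consider the $A$-wire entering the row $y$ from below in the $j$-th column of type $0$. It leaves this row in the next such column, and its value has changed by $r_y-s'_j$. Since $A\in\{0,1\}$ on horizontal edges, we get $r\sim s'$. Likewise $s\sim r'$.

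We claim that, as long as $r$ and $s$ are long enough, $(r',s')$ inherits all these properties. Suppose that $s'$ contains $11$. Then $r$ has no $00$, so it alternates and $r'$ is a long run of $0$s. As $s\sim r'$, the word $s$ contains $00000$, so $s'$ contains $1111$, contradicting $r\sim s'$. Thus $s'$, and likewise $r'$, have no $11$.

Next, $\zeta(u)0\sim\zeta(v)0$ implies $u\sim v$. Otherwise, up to symmetry, there are factors $p$ of $u$ and $q$ of $v$ of equal length such that $p$ has exactly two more $0$s. Then $\zeta(p)$ without its first letter has the same length as $\zeta(q)0$, and two more $1$s. Hence $r'\sim s''$ and $s'\sim r''$, which proves the claim.

Let $j$ be minimal with $|\zeta^j(1)|\geq2n+1$. Each step discards at most three letters, so that $j$ steps discard $O(\tau^j)=O(n)$ letters of the original words. For $L_0$ large, we may thus perform $j$ steps, and the central factor of $r$ of length $2n+1$ occurs in $\zeta^j(00)$, $\zeta^j(01)$ or $\zeta^j(10)$. It is then a factor of the Fibonacci word, hence a coding of the rotation by $\phi$. The same goes for $s$.
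\end{proof}
\end{lemma}

\begin{lemma}\label{lem:fit}
There are constants $K$ and $L$ with the following properties.
\begin{enumerate}
\item A mismatch with no other one within distance $K$ is not a dislocation.
\item In $\xi^\theta$, an $A$-wire and a $B$-wire never share two edges at distance more than $K$.
\item If $Q_{Ln}$ contains at most two mismatches, at distance more than $K$ when there are two, then some $\theta$ fits $\omega$ on $Q_{5n}$.
\end{enumerate}
\begin{proof}
Consider an isolated dislocation, say on a vertical edge. By Lemma~\ref{lem:clean}, the types of its row and of the two adjacent rows form a factor of the Fibonacci word on each side of it. These two factors differ only in their middle letter. As $11$ is excluded, they are $010$ and $000$, but the latter is not a factor.

The second item holds because the wires follow lines of different slopes. For the third one, there is no dislocation in $Q_{Ln-K}$, so that the types are constant along its rows and columns. For $L$ large, this box contains three disjoint translates of $Q_{5L_0n}$ centred on the horizontal axis. One of them has no mismatch, and provides $\theta_2$. We obtain $\theta_1$ likewise.
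\end{proof}
\end{lemma}

We fix $K\geq10$, and then $L$ much larger than $K$ and $L_0$. Once the types are known, the values on a long wire are almost forced.

\begin{lemma}[Excess of a Wire]\label{lem:excess}
Assume that $\theta$ fits $\omega$ along a piece of $A$-wire without mismatches which crosses $n$ horizontal edges. Then the \emph{excess} $A-\tA$ is constant along this piece, and belongs to $[-1-C/n,\,C/n]$. In particular, $A=\lfloor\tA\rfloor$ unless $\|\tA\|\leq C/n$. The symmetric statement holds for $B$-wires.
\begin{proof}
Both $A$ and $\tA$ obey the wire rules, so their difference is constant. On the horizontal edges of the wire we have $A\in\{0,1\}$ and $X\geq1-\phi$, so that $\tA\in[Y,Y+1)$. From one such edge to the next, $Y$ rotates by $\phi$. An edge where $Y\geq1-C/n$ gives the upper bound, and one where $Y\leq C/n$ gives the lower bound.
\end{proof}
\end{lemma}

\begin{corollary}\label{cor:freq}
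For any function $g$ that depends on a fixed finite window, and any invariant measure $\mu$, we have $\left|\int g\dd\mu-\int g\dd\mu_*\right|\leq C\|g\|_\infty\,\rho(\mu)^{1/3}$, where $C$ depends only on the window. In particular, $\mu_*$ is the only invariant measure on tilings.
\begin{proof}
Let $n$ be a Fibonacci number. With probability $1-O(\rho(\mu) n^2)$ there is no mismatch in $Q_{Cn}$. By the previous lemmas, $\omega$ then agrees with some $\xi^\theta$ on $Q_{2n}$, except next to the cells where $(X,Y)$ is within $C/n$ of $\Lc$. By separation, there are $O(n)$ such cells. The points $\theta+\phi p$ for $p\in\llbracket0,n-1\rrbracket^2$ form a regular grid of $\T^2$, up to errors of size $1/n$, and $g(\xi^{\theta})$ is locally constant in $\theta$ outside of finitely many segments. So the average of $g$ over these translates of $\omega$ is $\int g\dd\mu_*+O(\|g\|_\infty/n)$. We take $n$ of order $\rho(\mu)^{-1/3}$, or $n\to\infty$ if $\rho(\mu)=0$.
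\end{proof}
\end{corollary}

\subsection{Location of Isolated Mismatches}

We order the cells lexicographically, first by ordinate and then by abscissa. We then order the mismatches by a relation $\prec$, which puts \emph{all the complex mismatches before all the kinks}. Within each of these two groups it follows the order of the cells, with the left edge before the bottom one.

\begin{definition}[Bubble]
A \emph{bubble} is a pair of mismatches $e\prec e'$ at distance at most $K$, with no other mismatch within $10K$ of either, such that we can remove both and create no new mismatch by changing only tiles of $Q_{2K}(e)$.
\end{definition}

Bubbles are ordinary local fluctuations. We will see that the other small groups of mismatches have a much more constrained position.

\begin{definition}[Phase]
An \emph{$n$-phase} of the cell $0$ is a point $\theta\in\T^2$ that fits $\omega$ on $\llbracket-n,-1\rrbracket^2$. The $n$-phases of another cell are defined by translating it to the origin.

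Let $\Sigma$ be the set of $\theta\in\T^2$ such that, for some $q\in Q_{3K}$, the point $\theta+\phi q$ lies on the projection of $\Lc\cap[0,1]^2$. It is a finite union of segments.
\end{definition}

\begin{proposition}[Isolated Mismatches]\label{prop:singular}
Let $n$ be large enough, and let $e$ be a mismatch at the cell $0$ which is not part of a bubble. Assume that the mismatches in $Q_{Ln}$ are either:
\begin{itemize}
\item[(a)] $e$ alone, or
\item[(b)] a pair $e\prec e'$, where $e$ is complex or both are optimal.
\end{itemize}
Then $0$ has an $n$-phase within $C/n$ of $\Sigma$. In case (a), if $e$ is complex, this phase is also within $C/n$ of $V$.
\begin{proof}
Assume first that $e'$ is absent or at distance more than $K$. By Lemma~\ref{lem:fit}, $e$ is not a dislocation and some $\theta$ fits $\omega$ on $Q_{5n}$. In this box, there is a wire that jumps at $e$ and has no jump of the opposite sign at $e'$. Indeed, if $e$ is complex then two wires jump at $e$, and $e'$ lies on at most one of them. If $e$ and $e'$ are optimal, this follows from Definition~\ref{def:unbalanced}.

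On each side of $e$, this wire has a piece without mismatches in $Q_{5n}$ to which Lemma~\ref{lem:excess} applies at scale $n$. The excesses of the two pieces differ, so the real value of the wire is within $C/n$ of an integer. Thus $\theta$ is within $C/n$ of $\Sigma$. If $e$ is complex and alone, this holds for both of its wires. Then $\theta$ is close to two transverse lines of $\Lc$, hence to $V$.

Assume now that $e'\in Q_K$. Let $r^-$ and $r^+$ be the words of row types on $\llbracket-5n,5n\rrbracket$, read on the left and on the right of $Q_{K+1}$. Define $s^-$ and $s^+$ likewise, below and above it. By Lemma~\ref{lem:clean}, all four are codings of the rotation. Choose $\theta$ that codes $s^-$ and $r^-$. Since $e\prec e'$, there is no dislocation of negative ordinate in $Q_{Ln}$, so $\theta$ is an $n$-phase of $0$.

Suppose that $\theta$ is not within $C/n$ of $\Sigma$, for a large constant $C$. The words $r^-$ and $r^+$ agree outside of $\llbracket-K,K\rrbracket$, so their parameters are within $O(1/n)$ of each other. As $\theta$ is far from $\Sigma$, they also agree on $\llbracket-K,K\rrbracket$. Likewise $s^-=s^+$, and $\theta$ fits $\omega$ on $Q_{5n}\setminus Q_{K+1}$.

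Wires only move up and to the right. Hence any wire through a cell of the ring $Q_{2K+1}\setminus Q_{2K}$ avoids $Q_{K+1}$ in one of its two directions. By Lemma~\ref{lem:excess}, $\omega$ agrees with $\xi^\theta$ on this ring. Filling the ring with $\xi^\theta$ shows that $e$ and $e'$ form a bubble, a contradiction.
\end{proof}
\end{proposition}

\section{Entropy of Sparse Mismatches}\label{sec:entropy}

Independent errors with density $\rho$ have an entropy close to $\log(1/\rho)$ each. We now show that, bubbles aside, a mismatch of cost $\kappa$ can contribute only half as much, and that it loses entropy at each scale where it is not an isolated optimal kink.

\begin{definition}[Isolation]
A mismatch is \emph{$k$-isolated} if it is optimal and there is no other mismatch within distance $2^k$. For an invariant measure with $\rho=\rho(\mu)>0$, let $b_k\leq\rho$ be the density of the mismatches that are not $k$-isolated. Let $m$ be the least integer $m\geq0$ such that $4^m\rho\geq1$.
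\end{definition}

\begin{proposition}[Entropy Bound]\label{prop:entropy}
There is $\eta>0$ such that any invariant measure $\mu$ without bubbles and with $\rho>0$ satisfies:
\[
h(\mu)\leq\frac{E(\mu)}{2\kappa}\log\frac1\rho-\eta\sum_{k<m}b_k+C\rho .
\]
\begin{proof}
We will reveal the mismatches in the order $\prec$, and use Proposition~\ref{prop:singular} to predict where they can be. For a function $f$ of a mismatch, $\langle f\rangle$ denotes the expected sum of $f$ over the mismatches of the cell $0$, so that $\langle1\rangle=\rho$.

\emph{Step 1: weights.}
For $0\leq k<m$, call $e$ a \emph{$k$-leader} if no mismatch within distance $2^{k+1}$ precedes it. Its \emph{cluster} is then the set of mismatches in $Q_{2^k}(e)$. The clusters of distinct $k$-leaders are disjoint. The weight $w_k(e)$ of a $k$-leader is:
\begin{itemize}
\item $0$ if its cluster is a single complex mismatch;
\item $1$ if it is a single kink, or a pair as in case (b) of Proposition~\ref{prop:singular};
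\item $2$ otherwise.
\end{itemize}
The other mismatches have $w_k=0$. A cluster of weight $2$ consists of two kinks which are not both optimal, or of at least three mismatches. As $J>2\kappa/3$, the total cost of a cluster is thus larger than $\kappa w_k$, except for a single optimal kink, where we have equality. So there is $\eta_0>0$, with $J/\kappa-\eta_0\geq2/3$, such that for each $k$-leader:
\[
w_k(e)\leq\sum_{e'\text{ in its cluster}}\left(\frac{J(e')}{\kappa}-\eta_0\mathbf 1_{\{e'\text{ is not $k$-isolated}\}}\right).
\]
Let $t(e)$ be the number of $k<m$ for which $e$ is not $k$-isolated, so that $\langle t\rangle=\sum_{k<m}b_k$. By invariance:
\begin{equation}\label{eq:weights}
\sum_{k<m}\langle w_k\rangle\leq m\frac{E(\mu)}\kappa-\eta_0\langle t\rangle .
\end{equation}

\emph{Step 2: labels.}
For $0\leq j'\leq j$, say that a cell is \emph{$(j,j')$-singular} if it has a $2^j$-phase within $C_12^{-j}$ of $\Sigma$ and within $C_12^{-j'}$ of $V$. Here $C_1$ is a large constant, so that all the cells are $(0,0)$-singular.

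Let $i(e)$ be the number of $k<m$ for which $e$ is a $k$-leader. These are the scales $k<i$, and on them $w_k(e)$ is non-decreasing. Let $k_1$ (resp.\ $k_0$) be the number of these scales with $w_k\leq1$ (resp.\ $w_k=0$). Put $j=k_1-C_2$ and $j'=k_0-C_2$, where $2^{C_2}\geq2L$, and replace either number by $0$ when it is too small for Proposition~\ref{prop:singular} to apply with $n=2^j$ or $n=2^{j'}$. A $2^j$-phase is also a $2^{j'}$-phase, and two $2^{j'}$-phases are within $C2^{-j'}$ of each other. By the proposition, the cell of $e$ is therefore $(j,j')$-singular. Moreover $j'\leq j\leq i$, and
\begin{equation}\label{eq:label}
2i-j-j'\leq\sum_{k<m}w_k+C .
\end{equation}

The \emph{label} $\lambda$ of $e$ consists of $(i,j,j',t)$, of its orientation, and of whether it is complex. If $t<m$, then $m-t-C\leq j\leq i\leq m$ and $j'=0$. Hence at most $C(t+1)^3$ labels occur with a given value of $t$. Let $\rho_\lambda$ be the density of the label $\lambda$.

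\emph{Step 3: admissible positions.}
In any configuration, a box of side $n=2^j$ contains at most $C2^{j-j'}$ cells which are $(j,j')$-singular. Indeed, we may assume that $n$ is large and cut the box into boxes of side $n/4$. If two cells $p,p'$ of one of these have $n$-phases $\theta,\theta'$, then the boxes defining these phases overlap on a box of side $n/2$, so that $\theta'=\theta+\phi(p'-p)+O(1/n)$. For a fixed $p$, the points $\theta+\phi(p'-p)$ are $\frac1{Cn}$-separated. The region in which they must fall is covered by $C2^{j-j'}$ squares of side $1/n$, hence the claim.

Let $G_\lambda$ be the event that $0$ is $(j,j')$-singular and, if $i<m$, that some mismatch in $Q_{2^{i+1}}$ would precede a mismatch of label $\lambda$ located at $0$. A mismatch of label $\lambda$ can occur at $0$ only on $G_\lambda$. If $i<m$, each mismatch is within distance $2^{i+1}$ of at most $C4^{i-j}2^{j-j'}$ singular cells. If $i=m$, the density of singular cells is at most $C2^{-j-j'}$, and $4^m\rho\geq1$. In both cases, by invariance:
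\begin{equation}\label{eq:G}
\mu(G_\lambda)\leq C\rho\,2^{2i-j-j'} .
\end{equation}

\emph{Step 4: entropy.}
Let $Z_p$ record the two types of the cell $p$, and which of its left and bottom edges are complex mismatches. Writing $<0$ for the lexicographic past, the chain rule gives:
\[
h(\mu)\leq H(Z_0\mid Z_{<0})+H(\omega_0\mid\omega_{<0},Z).
\]
If there is no complex mismatch at $0$, then $Z_0$ is determined by $Z_{<0}$. If there is no mismatch at $0$, then $\omega_0$ is determined by $\omega_{<0}$. Up to $C\rho$, the right-hand side is thus bounded by the conditional entropies of four successive indicators: those of a complex mismatch on the left and bottom edges, then those of a kink on these edges.

Each of these is a sum of indicators of labels. By the choice of $\prec$, the event $G_\lambda$ is known when the indicator of $\lambda$ is revealed. Given $G_\lambda$ or its complement, the latter has conditional entropy at most $\rho_\lambda\left(1+\log(\mu(G_\lambda)/\rho_\lambda)\right)$. With~\eqref{eq:G}, we obtain:
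\[
h(\mu)\leq\langle2i-j-j'\rangle\log2+\sum_\lambda\rho_\lambda\log\frac{\rho}{\rho_\lambda}+C\rho .
\]
By Step 2, we have $\sum_\lambda2^{-\eta_0t/2}\leq C$ over the labels that occur. Jensen's inequality then bounds the middle term by $\frac{\eta_0}{2}\langle t\rangle\log2+C\rho$. We conclude with \eqref{eq:weights}, \eqref{eq:label} and the bounds $m\log2\leq\frac12\log\frac1\rho+C$ and $E(\mu)\leq C\rho$.
\end{proof}
\end{proposition}

\section{Free Energy at Low Temperature}\label{sec:free}

In this section $\beta$ is large, and we let $z=e^{-\beta\kappa}$ and $w=e^{-2\beta\min J}$. As $\min J>2\kappa/3$, the ratio $w/z^{4/3}$ is exponentially small in $\beta$.

\subsection{Strained Tilings}\label{sub:strain}

We first make rigorous, for Ammann's tiles, the computation behind the prediction of~\cite{Kal,TJ}.

\begin{proposition}\label{prop:strain}
There is an invariant measure $\nu$ without bubbles such that $\rho(\nu)\leq Cz^2$ and $F(\nu)\geq z^2/C$.
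\begin{proof}
Fix one kind of optimal kink, which we may assume to be in the family $A$. Let $\delta$ be small, with the opposite sign. In Subsection~\ref{sub:coding}, take $b=\frac1{1+a}$, and choose $a=\phi+O(\delta)$ such that $1-a-ab=\delta$. Take $\theta$ uniform, and put $A=\lfloor\tA\rfloor$ and $B=\lfloor\tB\rfloor$ to begin with.

The $B$-wires obey their rules. Along an $A$-wire, the fractional part of $\tA$ drifts by $-\delta$ at each column. The rule fails only in the cells where it wraps around, which we call \emph{crossings}. Exactly one $A$-wire leaves each cell to the right, with a uniform fractional part, so the crossings have density $|\delta|$. On a given wire, they are at least $1/|\delta|-1$ steps apart.

The \emph{range} of a crossing is the largest integer $\ell\leq|\delta|^{-1/2}$ such that, in all the cells within $\ell$ steps along its wire, $(X,Y)$ is at distance at least $C_3\ell|\delta|$ from $V$. Here $C_3$ is a large constant. For $l\leq|\delta|^{-1/2}$, a crossing of range less than $l$ is within $l$ steps of a cell where this distance is less than $C_3l|\delta|$. Each cell serves at most two crossings in this way. Hence:
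\begin{equation}\label{eq:range}
\text{the proportion of crossings of range less than $l$ is at most }Cl^2|\delta| .
\end{equation}

Call a crossing \emph{regular} if $\ell\geq20$. On the stretch of $\ell$ steps on each side of it, we may continue forwards the values that the wire has before the crossing, or continue backwards those it has afterwards. This amounts to using $\lfloor\tA\pm(\ell+2)\delta\rfloor$. The two $A$-wires of a cell cannot both be on such a stretch, as their real values differ by $b$.

Both choices give a tile in each cell of the stretch. Indeed, the types and the incoming values are given by the position of $(X,Y)$ relative to the lines of $\Lc$, each moved by $O(\ell|\delta|)$. For $C_3$ large, at most one line of $\Lc$ is that close to $(X,Y)$. These data are therefore those of the tile $\xi^{\theta'}_0$, for some $\theta'$ on the appropriate side of that line. The same argument gives a tile in every other cell, except at the non-regular crossings and where $(X,Y)$ is within $C_3|\delta|$ of $V$. These \emph{exceptional} cells have density $O(\delta^2)$, and we fill them with a fixed tile.

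We can now switch from the first choice to the second one on any edge of a stretch, at the price of one kink. Both values lie in $\{0,1\}$ on horizontal edges. By the wire rules, the colours of this kink are thus:
\begin{itemize}
\item $\{001,011\}$ on each horizontal edge;
\item $\{111,112\}$ on the single vertical edge in each row of type $1$;
\item $\{000,001\}$ and $\{011,012\}$ on the two vertical edges in each row of type $0$.
\end{itemize}
Both types occur among any three consecutive rows. So our optimal kink has at least $\ell/C$ possible positions. We choose one uniformly, independently for each regular crossing.

By~\eqref{eq:range}, the mean of $\log\ell$ over the regular crossings is at least $\frac12\log\frac1{|\delta|}-C$. Conditioning on $\theta$ to bound the entropy from below, the resulting invariant measure satisfies:
\[
F\geq|\delta|\left(\tfrac12\log\tfrac1{|\delta|}-\beta\kappa-C\right)-C\delta^2\left(\beta+\log\tfrac1{|\delta|}\right).
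\]

Within distance $K$, the real values of two distinct $A$-wires differ by $k\phi+O(\delta)$ modulo $1$, with $1\leq|k|\leq C$. They cannot both be close to an integer. Hence each bubble involves an exceptional cell, and repairing all the bubbles only affects the last term above. We conclude by taking $|\delta|$ to be a small constant times $z^2$.
\end{proof}
\end{proposition}

\subsection{Removal of the Bubbles}

Bubbles may contribute much more than $z^2$ to the free energy. We now check that this contribution hardly depends on the underlying configuration.

The repair of a bubble is unique, since a tile is determined by its left and bottom colours. Let $\widehat\omega$ be obtained by repairing all the bubbles of $\omega$, and let $\widehat\mu$ be the image of $\mu$. As bubbles are far from all the other mismatches, $\widehat\omega$ has no bubbles.

If no tile of $Q_{2K}$ has a mismatched edge, let $g(\omega)=\sum e^{-\beta(J(e)+J(e'))}$. The sum is over the modifications of $\omega$ in $Q_{2K}$ that create exactly two mismatches $e\prec e'$, with $e$ at the cell $0$ and $e'\in Q_K$. Otherwise, let $g(\omega)=0$. The function $g$ depends only on $Q_{2K+1}$, and $0\leq g\leq Cw$.

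\begin{lemma}\label{lem:bubbles}
For any invariant measure $\mu$, and any invariant measure $\nu$ without bubbles:
\[
F(\mu)\leq F(\widehat\mu)+\int g\dd\widehat\mu,\qquad P\geq F(\nu)+\int g\dd\nu-C\left(\beta w^2+w\rho(\nu)\right).
\]
\begin{proof}
Let $U_p$ be the pattern on $Q_{2K}(p)$ if a bubble has its first mismatch at $p$, and a blank symbol otherwise. Then $\widehat\omega$ and $U$ determine $\omega$, so $h(\mu)\leq h(\widehat\mu)+H(U_0\mid\widehat\omega)$. Given $\widehat\omega$, the entropy of $U_0$ minus $\beta$ times its mean cost is at most $\log(1+g(\widehat\omega))$, by Jensen's inequality. This gives the first bound.

For the second one, sample a configuration from $\nu$. Independently at each $p$ such that $Q_{20K}(p)$ has no mismatch, propose at most one of the modifications in the definition of $g$, each with probability $e^{-\beta(J(e)+J(e'))}$. The entropy of this proposal minus $\beta$ times its mean cost is $-(1-g)\log(1-g)\geq g-g^2$. The excluded cells have density $O(\rho(\nu))$.

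Discard the proposals within distance $20K$ of another one. They have density $O(w^2)$, so this lowers the entropy by $O(\beta w^2)$ at most, and does not raise the cost. Apply the remaining proposals. They are exactly the bubbles of the new configuration, which thus determines both them and the original sample. Its law gives the second bound.
\end{proof}
\end{lemma}

\begin{proposition}[Mismatches at Equilibrium]\label{prop:equilibrium}
For $\beta$ large enough and any maximiser $\mu$ of $F$, the quantities $\rho$, $m$ and $b_k$ of the repaired measure $\widehat\mu$ satisfy:
\[
z^2/C\leq\rho\leq Cz^2\qquad\text{and}\qquad\sum_{k<m}b_k\leq C\rho .
\]
\begin{proof}
Apply Lemma~\ref{lem:bubbles} to $\mu$ and to the measure $\nu$ of Proposition~\ref{prop:strain}, and compare both integrals with $\int g\dd\mu_*$ by Corollary~\ref{cor:freq}. This gives:
\[
F(\widehat\mu)+Cw\rho^{1/3}\geq z^2/C-C\left(wz^{2/3}+\beta w^2\right).
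\]
We have $w\rho^{1/3}\leq\rho+w^{3/2}$, and the terms $w^{3/2}$, $wz^{2/3}$ and $\beta w^2$ are all $o(z^2)$. Hence $F(\widehat\mu)+C\rho\geq z^2/C$. In particular $\rho>0$, as $F(\mu_*)=0$. Since $\beta=\frac1{2\kappa}\log\frac1{z^2}$, Proposition~\ref{prop:entropy} now yields:
\[
\frac{z^2}{C}+\eta\sum_{k<m}b_k\leq\frac{E(\widehat\mu)}{2\kappa}\log\frac{z^2}{\rho}+C\rho .
\]
The ratio $E(\widehat\mu)/\rho$ lies between $\min J$ and $\max J$. Dividing by $\rho$, we see that $z^2/\rho$ is bounded above and below. The right-hand side is then $O(\rho)$.
\end{proof}
\end{proposition}

\section{Instability of Ammann's Tilings}\label{sec:instability}

\subsection{From Separated Kinks to the Besicovitch Distance}

Suppose that a configuration with well-separated kinks is close to a tiling. Its kinks must then lie on the few wires of the tiling whose real value is almost an integer. Each of these wires carries many kinks of the same sign, so the local phase has to move away and come back between any two of them. We will see that the phase does not vary enough for this.

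\begin{proposition}\label{prop:rigid}
For any $C_0$ there are $\rho_0,\delta_0>0$ such that any invariant measure $\mu$ with $0<\rho\leq\rho_0$ and $\sum_{k<m}b_k\leq C_0\rho$ satisfies $d_B(\mu,\mu_*)\geq\delta_0$.
\begin{proof}
Here the constants may depend on $C_0$. We fix a small $\epsilon>0$, and assume that $\rho$ is small enough in terms of $\epsilon$. Let $(\omega,\xi^\theta)$ be an invariant coupling which realises $d=d_B(\mu,\mu_*)$, and lift $\theta$ to $\R^2$. As $b_k$ is non-decreasing, we have:
\begin{equation}\label{eq:bk}
b_k\leq\frac{C_0\rho}{m-k}\qquad\text{for }k<m .
\end{equation}

Let $D(p)-1$ be the minimum of $2^m$ and of the distance from $p$ to the second nearest mismatch. The function $D$ is $1$-Lipschitz. If $D(0)\leq2^k$ with $k<m$, then $Q_{2^k}$ contains a mismatch which is not $(k+1)$-isolated. Setting $\overline b_k=b_k$ for $k<m$ and $\overline b_k=\rho$ otherwise, we get for all $k\geq0$:
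\begin{equation}\label{eq:D}
\Pb\left(D(0)\leq2^k\right)\leq C4^k\,\overline b_{k+1}.
\end{equation}
Let $n(p)=\lfloor(D(p)-2)/L\rfloor$. When $n(p)\geq1$, Lemma~\ref{lem:fit} gives a parameter $\theta(p)\in\T^2$ that fits $\omega$ on $Q_{5n(p)}(p)$. We choose it by a measurable rule that commutes with translations.

\emph{Step 1: aligned kinks.}
Let $t=\lceil2C_0\rceil$. By~\eqref{eq:bk}, the $(m-t)$-isolated kinks have density at least $\rho/2$. By symmetry, we may assume that those of the family $A$ have density at least $\rho/4$. Call such a kink, located at $p$, \emph{aligned} if $\theta(p)$ is within $\epsilon$ of $\theta$.

If it is not aligned, then by equidistribution the types of $\omega$ and $\xi^\theta$ differ on a proportion at least $\epsilon/2$ of the box of radius $2^{m-t}/L$ around $p$. These boxes are disjoint, with area at least $\frac1{C\rho}$. Hence the non-aligned kinks have density at most $C\rho d/\epsilon$.

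\emph{Step 2: critical lines.}
For $k\in\Z$, let $\Lambda_k$ be the line $y=\phi x+\theta_1+k$, and let $c_k=\tau\theta_1+\theta_2+\phi k$. Call $\Lambda_k$ \emph{critical} if $\|c_k\|\leq3\epsilon$. The set of critical lines does not depend on the lift of $\theta$, and is translated along with the tiling. For $\epsilon$ small they are more than $10$ apart, and at most $C(\epsilon l+1)$ among any $l$ consecutive lines are critical.

Consider an aligned kink at $p$. Lift $\theta(p)$ within $\epsilon$ of $\theta$, and let $k$ be the index of its wire for this lift. By Lemma~\ref{lem:excess}, the excess jumps at the kink from $-1$ to $0$ if its sign is positive, and from $0$ to $-1$ otherwise, up to errors $O(1/n(p))$. By~\eqref{eq:index}, and as $\tau+1<3$, the line $\Lambda_k$ is critical. The kink is within vertical distance $2$ of this line, and we attach it to $\Lambda_k$.

\emph{Step 3: two consecutive kinks.}
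Let $e$ and $e'$ be consecutive aligned kinks attached to $\Lambda_k$, from left to right. Let $S$ be the set of cells within vertical distance $2$ of $\Lambda_k$ whose abscissa is between theirs, inclusive. We claim that, for a constant $\gamma>0$ independent of $\epsilon$:
\begin{equation}\label{eq:claim}
S\text{ contains a non-optimal mismatch,}\qquad\text{or}\qquad\sum_{p\in S}D(p)^{-2}\geq\gamma^2 .
\end{equation}

Suppose not, so that $D\geq1/\gamma$ on $S$. Go from $e$ to $e'$ through cells $p_0,\dots,p_l$ of $S$, increasing the abscissa by $n(p_i)$ at each step, or by less at the last one. During the step $i$, the function $D$ stays comparable to $n(p_i)$. Hence $\sum_{i<l}1/n(p_i)\leq C(\gamma^2+\gamma)$.

The parameters $\theta(p_i)$ and $\theta(p_{i+1})$ fit $\omega$ on a common box of side $n(p_i)$. Starting from the lift of $\theta(p_0)$ near $\theta$, we can thus lift them successively, with increments at most $C/n(p_i)$. For $\gamma$ and $\epsilon$ small, all these lifts are within $1/100$ of $\theta$. In particular, the last one is the lift used for $e'$ in Step 2.

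The counting functions of two consecutive lifts have the same increments where both fit $\omega$. Since the lifts are close, these functions agree there. So the wires of index $k$ of the successive lifts join into a single wire of $\omega$, which runs from $e$ to $e'$ inside of $S$, and the function $\Psi$ of~\eqref{eq:index} is well defined along it.

The integer $A-\Psi$ changes along this wire only at optimal kinks of the family $A$, which all have the same sign. Its values just after $e$ and just after $e'$ must therefore differ. However, by~\eqref{eq:index} and Step 2, both are equal to the integer nearest to $c_k$ if this sign is positive, and both to the preceding integer otherwise. This contradiction proves~\eqref{eq:claim}.

\emph{Step 4: counting.}
Each cell belongs to at most two of the sets $S$, and a box of side $l$ meets $O(l)$ critical lines. Let $W$ be the event that $0$ is within vertical distance $2$ of a critical line. Summing~\eqref{eq:claim} over large boxes, the density of aligned kinks is at most:
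\[
2b_0+2\gamma^{-2}\,\mathbb E\left[D(0)^{-2}\mathbf 1_W\right].
\]

The proportion of cells of $Q_{2^k}$ that are near a critical line is at most $C(\epsilon+2^{-k})$. If one of them has $D\leq2^k$, then $D(0)\leq2^{k+1}$. By invariance and~\eqref{eq:D}:
\[
\Pb\left(W\text{ and }D(0)\leq2^k\right)\leq C\left(\epsilon+2^{-k}\right)4^k\,\overline b_{k+2}.
\]
As $1\leq D\leq2^{m+1}$, we deduce from the hypothesis and from~\eqref{eq:bk} that:
\[
\mathbb E\left[D(0)^{-2}\mathbf 1_W\right]\leq C\sum_{k\leq m+1}\left(\epsilon+2^{-k}\right)\overline b_{k+2}\leq C\rho\left(\epsilon+\frac1m\right).
\]

Adding up the aligned and non-aligned kinks, we obtain:
\[
\frac14\leq C\left(\frac d\epsilon+\epsilon+\frac1m\right),
\]
where $C$ does not depend on $\epsilon$. We choose $\epsilon$ small, and then $\rho_0$ small so that $m$ is large, which gives a positive lower bound on $d$.
\end{proof}
\end{proposition}

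\subsection{Thermal Instability Theorem}

\begin{theorem}[Thermal Instability]\label{thm:main}
Let $J$ be an unbalanced cost on Ammann's tiles. There are $\delta_J>0$ and $\beta_J$ such that, for any $\beta\geq\beta_J$:
\begin{enumerate}
\item every invariant Gibbs measure $\mu$ satisfies $d_B(\mu,\mu_*)\geq\delta_J$;
\item for every Gibbs measure, almost every configuration $\omega$ satisfies $d_H(\omega,\xi)\geq\delta_J$ for all the tilings $\xi$.
\end{enumerate}
In particular, $J$ is not thermally stable.
\begin{proof}
Let $\mu$ maximise $F$. By Propositions~\ref{prop:equilibrium} and~\ref{prop:rigid}, we have $d_B(\widehat\mu,\mu_*)\geq\delta_0$ for $\beta$ large. On the other hand, $F(\mu)\geq F(\mu_*)=0$ gives $\beta E(\mu)\leq\log16$, so that $d_B(\mu,\widehat\mu)\leq C\rho(\mu)\leq C/\beta$. The first item follows, with $\delta_J=\delta_0/2$.

For the second item, take $\omega$ whose empirical measures accumulate only at maximisers of $F$, and any tiling $\xi$. Along a subsequence, the empirical measures of the pair $(\omega,\xi)$ converge to an invariant coupling. Its first marginal maximises $F$, and its second one is $\mu_*$ by Corollary~\ref{cor:freq}. Hence $d_H(\omega,\xi)\geq\delta_J$.
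\end{proof}
\end{theorem}

\begin{corollary}[Perturbations of the Constant Cost]\label{cor:main}
The conclusions of Theorem~\ref{thm:main} hold in the following two cases.
\begin{enumerate}
\item The cost $J$ belongs to $(4/5,6/5)^{60}$, and no two kinks of the same family with opposite signs have the same cost.
\item Each mismatch costs $1$, and each tile has the chemical potential $t\left(\chi(\mathrm{left})-\chi(\mathrm{right})\right)$. Here $0<|t|<1$, and $\chi$ equals $-\frac12$ on the colour $000$, $\frac12$ on $001$ and $0$ on the other colours.
\end{enumerate}
\begin{proof}
In the first case, $2\kappa/3<4/5$, so $J$ is unbalanced. In the second one, we regroup the chemical potentials by edges. This gives an equivalent interaction, where a mismatch costs $1+t(\chi(c^+)-\chi(c^-))>0$ on a vertical edge and $1$ on a horizontal edge, while matching edges cost nothing. Its minimum is $1-|t|$, and is reached by a single kind of mismatch, a kink with colours $\{000,001\}$. This cost is unbalanced too.
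\end{proof}
\end{corollary}

\begin{remark}[The Balanced Case]
For the constant cost, and more generally when $J$ is symmetric in $c^-$ and $c^+$, optimal kinks come with both signs. They can then cancel in pairs at every scale, and the proofs of Propositions~\ref{prop:singular} and~\ref{prop:rigid} break down. Corollary~\ref{cor:main} shows that the constant cost is a limit of unstable ones, and the evidence in~\cite{SE} suggests that it is unstable as well. This question remains open.
\end{remark}

\end{document}
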